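# All-order momentum correlations of $N$ ultracold bosons in arrays of wells: When time-of-flight interference alone determines the many-body state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-of-flight momentum correlations are analyzed for any number $N\ge2$ of interacting bosons in a rectangular array of wells of any size and dimension. We prove that the $N$th-order correlation alone singles out the repulsive Bose-Hubbard ground state among all pure and mixed states, with the possible exception of finitely many interaction strengths. If one side of the array has an even number of wells, the same holds for attraction. No *in situ* measurement, purity assumption, or symmetry assumption is needed, and the coincidence rates at finitely many dark fringes bound the infidelity. For three wells we classify all pure states, for every $N$. At any interaction strength, at most one Hubbard eigenstate is left undetermined. This exception does occur: for $N\ge3$, the strongly attractive ground state shares its momentum correlations of all orders with a mixed state of full rank.

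## I. Introduction

Single-atom-resolved time-of-flight (TOF) imaging gives access to high-order momentum correlations of atoms in optical tweezers [1–3]. For three bosons in three wells (3b-3w), Yannouleas and Landman [4] derived these correlations for all ten Hubbard eigenstates. After comparing the patterns of different eigenstates, they proposed that the three orders together characterize the state completely.

Such a comparison does not exclude other superpositions or mixtures, and most of the density matrix is invisible in TOF. For 3b-3w, the correlations fix only 35 of its 100 real parameters, counting the trace. For longer chains at unit filling, this fraction falls exponentially (Sec. V).

Existing schemes therefore add further measurements. References [2,3] add position correlations and still leave some matrix elements unmeasured. Bonneau *et al.* [5] observed that positivity fixes the Bell states of two atoms in a double well, and used controlled tunneling for general states. Complete tomography can be achieved with many interferometer settings [6] or with joint position-momentum imaging [7]. Certification through the energy [8] requires the on-site pair occupation.

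Here we show that, for Hubbard ground states, the plain TOF measurement generically suffices. We call a pure state *determined* if no other density matrix of $N$ bosons in the same wells has the same momentum correlations. This is uniqueness among all states in the sense of Ref. [9]. We write $\mathcal U=U/J$ for the ratio of interaction to hopping. There are two main results.

*(i) Arrays of any size and dimension.*

**Theorem 1.** For each $N\ge2$ and each rectangular array, there is a finite, possibly empty, set $\mathcal E$ of nonzero algebraic numbers such that the following holds for $\mathcal U\notin\mathcal E$.

- (a) No other pure state has the $N$th-order momentum correlation of the ground state.
- (b) If $\mathcal U\ge0$, or if some side has an even number of wells, the ground state is determined, and the fidelity bound (4) holds.

*(ii) Three wells at every interaction strength.* In a linear triple well, every pure state is represented by a quadratic form $q$ in $N+1$ real variables (Sec. V).

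**Theorem 2.** Consider $N\ge2$ bosons in three equally spaced wells.

- (a) A pure state is determined if and only if, up to a constant phase, $q$ is real and is either indefinite or of rank one.
- (b) For every $\mathcal U$, an orthonormal basis of real eigenstates of definite parity contains at most one undetermined state. For $N=3$ this can only be the lowest or the highest state.
- (c) The ground state is determined for every $\mathcal U\ge0$, and for every $\mathcal U$ if $N=2$.
- (d) For $N\ge3$ and all sufficiently negative $\mathcal U$, a full-rank mixed state has exactly the momentum correlations of the ground state.

Part (d) shows that the hypothesis of Theorem 1(b) cannot be dropped. It also marks a limit on the characterization proposed in Ref. [4].

Several of our tools are classical. Irreducible polynomials underlie uniqueness in phase retrieval [10], the role of sign changes is familiar from real algebraic geometry [11], and sums of squares are parametrized by Gram matrices [12]. Genericity results for arbitrary signals say nothing about the one-parameter family of Hubbard ground states, whose noninteracting member factorizes completely. The main step here is to prove that the interaction destroys every such factorization.

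### A. Plan of paper

Section II gives the definitions. Section III introduces the dark-fringe criterion and treats the noninteracting and Mott limits. Theorem 1 is proved in Sec. IV and Theorem 2 in Sec. V. Section VI shows that the third order is indispensable for the 3b-3w Mott regime, and Sec. VII is a summary. The weak-coupling and strong-attraction calculations are in Appendices A and B.

## II. The Hubbard model and its momentum correlations: General definitions

Let $\Lambda$ be an array of $M_1\times\dots\times M_D$ wells, with $M_\mu\ge2$, unit spacing, and open boundaries, centered at the origin. In units of $J>0$,

$$H=-\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac{\mathcal U}{2}\sum_x n_x(n_x-1).\tag{1}$$

By the Perron-Frobenius theorem, the ground state $\psi(x_1,\dots,x_N)$ is nondegenerate and strictly positive. It is therefore even under inversion and real analytic in $\mathcal U$.

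We take the well orbitals to be orthonormal translates of one orbital, with Fourier transform $\mathfrak A(k)$, and the expansion to be ballistic. The momentum wave function of a state $\psi$ is then $\prod_\ell\mathfrak A(k_\ell)$ times the *amplitude*

$$\Phi(\mathbf k)=\langle\mathbf k|\psi\rangle=\sum_{\mathbf x\in\Lambda^N}\psi(\mathbf x)\,e^{i\mathbf k\cdot\mathbf x},\qquad \mathbf k=(k_1,\dots,k_N).\tag{2}$$

Here $|\mathbf k\rangle$ is the lattice plane wave projected onto the bosonic Hilbert space, whose dimension we call $\mathcal D$. The ground-state amplitude is real.

The $p$th-order correlation of a density matrix $\rho$ is ${}^p\mathcal G=g_p\prod_{\ell\le p}|\mathfrak A(k_\ell)|^2$. The highest order is $g_N(\mathbf k)=\langle\mathbf k|\rho|\mathbf k\rangle$, and $g_p$ is its average over a period of the remaining momenta. Thus $g_N$ contains all orders. For the ground state,

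$$g_p=\sum_{\delta_1,\dots,\delta_p}\Big[\sum_{\mathbf x}\psi(\mathbf x)\,\psi(x_1+\delta_1,\dots,x_p+\delta_p,x_{p+1},\dots,x_N)\Big]\cos\sum_{\ell\le p}\delta_\ell\cdot k_\ell,\tag{3}$$

with $\psi=0$ outside $\Lambda^N$. Since $\psi>0$, every combination of interwell vectors contributes, as anticipated for $p=1$ in Ref. [4].

## III. Dark fringes: The noninteracting and infinite-repulsion limits

Let $Z$ be the set of real momenta at which $\Phi$ vanishes. These dark fringes are the $N$-particle counterparts of the Hong-Ou-Mandel dip. Consider the condition

**(Z)** *Every bosonic amplitude that vanishes on $Z$ is a multiple of $\Phi$.*

If (Z) holds, the vectors $|\mathbf k\rangle$ with $\mathbf k\in Z$ span the orthogonal complement of $\psi$. Choose a basis $|\mathbf k^{(1)}\rangle,\dots,|\mathbf k^{(\mathcal D-1)}\rangle$ among them. The positive operator $\sum_j|\mathbf k^{(j)}\rangle\langle\mathbf k^{(j)}|$ has kernel $\mathbb C\psi$ and a smallest nonzero eigenvalue $\gamma$. As for a parent Hamiltonian [8], every $\rho$ then obeys

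$$1-\langle\psi|\rho|\psi\rangle\le\frac1\gamma\sum_{j=1}^{\mathcal D-1}g_N(\mathbf k^{(j)}),\tag{4}$$

where $g_N$ is the correlation of $\rho$. In particular, (Z) implies that $\psi$ is determined.

**Lemma 1.** Let $\Phi$ be real. Suppose that, for each $\mu$, there is a line parallel to the $k_{1\mu}$ axis on which $\Phi\not\equiv0$ has $M_\mu-1$ distinct zeros modulo $2\pi$. Then (Z) holds.

*Proof.* Up to a phase factor, an amplitude is a polynomial of degree at most $M_\mu-1$ in $e^{ik_{1\mu}}$. The zeros are therefore simple and, since $\Phi$ is real, persist on neighboring parallel lines. On each of these lines, an amplitude $\Psi$ vanishing on $Z$ is proportional to $\Phi$. Hence $\Phi\,\partial_{k_{1\mu}}\Psi-\Psi\,\partial_{k_{1\mu}}\Phi$ vanishes on an open set, and so everywhere. Bose symmetry extends this to all atoms, so $\Psi/\Phi$ is constant. ∎

*The noninteracting limit.* Here $\psi=\prod_\ell\varphi(x_\ell)$. Along a side with wells $j=1,\dots,M$, the orbital $\varphi$ is proportional to $\sin(\pi j/L)$, where $L=M+1$. Summing geometric series shows that its Fourier transform vanishes at the $M-1$ points

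$$\Theta=\{\theta_m=m\pi/L:\ m=3,5,\dots,2L-3\}.\tag{5}$$

Lemma 1 applies, which proves Theorem 1 at $\mathcal U=0$.

*The Mott limit.* For the Fock state with equal occupations, $\Phi(k_1,0,\dots,0)\propto\sum_{x\in\Lambda}e^{ik_1\cdot x}$. This vanishes at $k_{1\mu}=2\pi m/M_\mu$ for $m=1,\dots,M_\mu-1$. The Mott state is thus determined at every integer filling.

## IV. $N$th-order momentum correlations as a function of the interaction strength

Set $z_{\ell\mu}=e^{ik_{\ell\mu}}$ and $P=\Phi\prod_{\ell,\mu}z_{\ell\mu}^{(M_\mu-1)/2}$. This identifies the states with the space $\mathcal P$ of polynomials that are symmetric under exchange of atoms and have degree at most $M_\mu-1$ in each $z_{\ell\mu}$. The ground-state polynomial attains all these degrees, and $P(1,\dots,1)>0$.

We call $P$ *indecomposable* if it is not a product of two nonconstant symmetric polynomials with complex coefficients.

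### A. Indecomposability for all but finitely many $\mathcal U$

Appendix A proves that $P$ is indecomposable for all sufficiently small $\mathcal U\ne0$. We extend this to arbitrary coupling.

There are finitely many ways to divide the degrees between two nonconstant factors. For each division, the products form the image of a product of projective spaces under multiplication. This image is a projective variety defined over $\mathbb Q$. By Appendix A, the union of these varieties does not contain all the ground states. Some homogeneous polynomial $r$ with rational coefficients therefore vanishes on the union, while $r(\psi_{\mathcal U})\not\equiv0$.

Normalize one component of $\psi_{\mathcal U}$ to 1. Then $r(\psi_{\mathcal U})$ is real analytic and algebraic over $\mathbb Q(\mathcal U)$. It satisfies a nontrivial relation

$$\sum_jc_j(\mathcal U)\,r(\psi_{\mathcal U})^j=0,\qquad c_j\in\mathbb Q[\mathcal U].$$

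After canceling powers of $r$, we may assume $c_0\not\equiv0$. Every $\mathcal U$ at which $P$ decomposes is then a root of $c_0$. We let $\mathcal E$ be the finite set of nonzero values at which $P$ decomposes.

### B. From indecomposability to uniqueness

**Lemma 2.** Let the ground-state polynomial $P$ be indecomposable. Then no other pure state has the same $g_N$. If, in addition, $\Phi$ takes both signs, then (Z) holds.

*Proof.* We first show that any $Q\in\mathcal P$ sharing a nonconstant factor with $P$ is a multiple of $P$. An exchange of atoms multiplies $R=\gcd(P,Q)$ by a constant. That constant is 1, because $R(1,\dots,1)\ne0$. Hence $R$ and $P/R$ are symmetric, and indecomposability gives $R\propto P$. The degree bounds then give $Q\propto P$.

Suppose $|Q|=|P|$ for real momenta. Let $Q^*\in\mathcal P$ represent the inverted and complex-conjugated state. Then $P^*=P$ and $QQ^*=P^2$. One of $Q$ and $Q^*$ shares a factor with $P$, so $Q\propto P$.

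Now suppose $\Phi$ takes both signs. Join two generic points of opposite sign by segments parallel to the coordinate axes. On one segment, along $k_{\ell\mu}$ say, the endpoint values have opposite signs. Thus $\Phi$ has a zero in $k_{\ell\mu}$ for an open set of values of the other momenta.

Let $Q\ne0$ vanish on $Z$. If $P$ and $Q$ were coprime, elimination would give polynomials $A,B$ such that $AP+BQ$ is nonzero and independent of $z_{\ell\mu}$. But this polynomial vanishes on an open set of real momenta, which is impossible. So $P$ and $Q$ share a factor, and $Q\propto P$. ∎

### C. The amplitude changes sign

If $M_\mu$ is even, the coordinates $x_\mu$ are half-integers. Then $\Phi$ changes sign under $k_{1\mu}\to k_{1\mu}+2\pi$, for any $\mathcal U$.

Now let all sides be odd, $M_\mu=2m_\mu+1$, and let $\mathcal U\ge0$. We use Fejér's inequality [13]: a nonnegative trigonometric polynomial $\sum_{|j|\le m}c_je^{ijk}$ satisfies $|c_1|\le c_0\cos[\pi/(m+2)]$.

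Since $\Phi(\mathbf 0)>0$, it suffices to exclude $\Phi\ge0$. Assume $\Phi\ge0$ and average it over all components except $k_{\ell\mu}$. Fejér's inequality gives

$$\psi(\pm\mathbf e_{\ell\mu})\le\psi(\mathbf 0)\cos\frac{\pi}{m_\mu+2}.$$

Here $\mathbf 0$ is the configuration with all atoms in the central well, and $\pm\mathbf e_{\ell\mu}$ are its neighbors. The eigenvalue equation at $\mathbf 0$ then implies

$$E\ge\mathcal U\binom N2-2N\sum_\mu\cos\frac{\pi}{m_\mu+2}.\tag{6}$$

On the other hand, the interaction energy never exceeds $\mathcal U\binom N2$. Using the noninteracting ground state as a trial state,

$$E\le\mathcal U\binom N2-2N\sum_\mu\cos\frac{\pi}{2m_\mu+2}.\tag{7}$$

These bounds contradict each other, because $m_\mu\ge1$. Hence $\Phi$ changes sign for every $\mathcal U\ge0$. Together with Sec. IV A and Lemma 2, this proves Theorem 1.

## V. Momentum correlations for $N$ bosons in 3 wells: A complete classification

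### A. States as homogeneous forms

For a chain of $M$ wells, define

$$\xi_j=\sigma_j(z_1,\dots,z_N)\,e^{-i(k_1+\dots+k_N)/2},\qquad j=0,\dots,N,$$

where $\sigma_j$ is the $j$th elementary symmetric polynomial. For real momenta, $\bar\xi_j=\xi_{N-j}$. These relations define a real vector space $V$ of dimension $N+1$.

By the fundamental theorem on symmetric polynomials, $\Phi=q(\xi)$ is a linear bijection between amplitudes and complex forms $q$ of degree $M-1$ on $V$. This is Hermite reciprocity. By the same theorem, a form of any degree that vanishes for all real momenta is zero.

Write $\rho=\sum_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$ with unnormalized vectors. It follows that $\rho$ has the correlations of $\psi$ exactly when

$$\sum_\alpha|q_\alpha|^2=|q|^2\quad\text{on all of }V.\tag{8}$$

The normalization of $\rho$ follows from Eq. (8) by Parseval's identity.

The data are thus the $\binom{N+2M-2}{N}$ coefficients of a real form of degree $2M-2$. A density matrix has $\binom{N+M-1}{N}^2$ real parameters. This gives the counts quoted in Sec. I.

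### B. The classification

Take $M=3$, so that $q$ is quadratic. There are four cases.

*The form is not a multiple of a real form.* Then $\bar q$ is a different state satisfying Eq. (8).

*The form is real and indefinite.* Each $q_\alpha$ vanishes wherever $q$ does. Take $u,v\in V$ with $q(u)>0>q(v)$. On their span, $q$ has two distinct null directions, so $q_\alpha\propto q$ there. Hence $q_\alpha(u)/q(u)=q_\alpha(v)/q(v)$ for all such pairs. This forces $q_\alpha\propto q$ on $V$, and the state is determined.

*The form has rank one,* $q=\lambda^2$ with $\lambda$ real and linear. Then $|q_\alpha|\le\lambda^2$ forces $q_\alpha\propto\lambda^2$, and the state is determined.

*The form is semidefinite of rank $s\ge2$.* Write $\pm q=\sum_{i=1}^s\lambda_i^2$ with independent real linear forms. The identity

$$q^2=\sum_{i,j=1}^s(\lambda_i\lambda_j)^2\tag{9}$$

exhibits a mixed state of rank $s(s+1)/2$ with the same correlations. If $q$ is definite, this state has full rank.

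This proves Theorem 2(a).

### C. The Hubbard eigenstates

A real state of definite parity has a real amplitude, up to a constant phase. If it is undetermined, its form is semidefinite, so we may take $\Phi\ge0$. Two nonzero, nonnegative trigonometric polynomials cannot be orthogonal. This proves the first statement of Theorem 2(b).

Let $\psi_{ij}$ be the value of $\psi$ with $i$ atoms in the right well and $j$ in the left well. The eigenvalue equation reads

$$(\kappa-\mathcal U\Delta_{ij})\psi_{ij}=i\psi_{i-1,j}+j\psi_{i,j-1}+(N-i-j)(\psi_{i+1,j}+\psi_{i,j+1}).\tag{10}$$

Here $\kappa=\mathcal U\binom N2-E$, and $\Delta_{ij}=i(N-i)+j(N-j)-ij$ counts the pairs of atoms in different wells.

*The ground state.* For $\mathcal U\ge0$, Sec. IV C shows that $q$ is indefinite. For $N=2$ and any $\mathcal U$, Eq. (10) gives $\kappa\psi_{00}=4\psi_{10}$ and $\kappa\psi_{20}=2\psi_{10}$. Hence

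$$\Phi(0,\pi)=\psi_{00}-2\psi_{20}-2\psi_{11}=-2\psi_{11}<0,$$

and $q$ is again indefinite. This proves Theorem 2(c). For $N\ge3$ and strong attraction, Appendix B shows that $q$ is positive definite. Equation (9) then proves Theorem 2(d).

*The ten states of the 3b-3w system.* The four odd states change sign and are always determined. For an even state, write

$$(a,b,c,d,e,f)=(\psi_{00},\psi_{10},\psi_{11},\psi_{20},\psi_{21},\psi_{30}).$$

Up to a common factor, $a,2b,2c,2d,2e,2f$ are the six $\mathcal C$ coefficients of Ref. [4]. Direct expansion gives

$$q=(a-3c)|\xi_3|^2+c|\xi_2|^2+2\,\mathrm{Re}\big[f\xi_3^2+e\xi_2^2+d\,\xi_3\xi_2+(b-2e)\xi_3\bar\xi_2\big].$$

In terms of the real and the imaginary parts of $(\xi_3,\xi_2)$, this form has the matrix $B_+\oplus B_-$, where

$$B_\pm=\begin{pmatrix}a-3c\pm2f&b-2e\pm d\\ b-2e\pm d&c\pm2e\end{pmatrix}.\tag{11}$$

The state is undetermined exactly when $B_+\oplus B_-$ is semidefinite of rank at least two.

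Suppose an eigenstate has $B_\pm\ge0$. The diagonal entries give $c\ge2|e|$ and $a\ge3c+2|f|$. Also $a>0$, since otherwise both matrices vanish. The off-diagonal entries and the Cauchy-Schwarz inequality give $d^2\le(a-3c)c$, and hence $a/2+2c+2d\ge0$. With $y=\kappa-2\mathcal U$, Eq. (10) includes

$$\kappa a=6b,\quad \kappa f=3d,\quad yb=a+2c+2d,\quad yd=2b+e+f,\quad ye=2c+d.$$

The third equation shows that $b\ne0$.

If $b>0$, scale it to 1. Then $y>0$ and $f=ad/2$, so $|d|\le1$ and

$$d\,(a/2+2c+2d)=2+e.$$

If $d\le0$, this would give $e\le-2$ and $c\ge4$, contradicting $ye=2c+d$. Therefore $d>0$, and in turn $e,f,c>0$. A positive eigenvector is the ground state.

If $b<0$, multiply $\psi$ by $(-1)^{\sum_\ell x_\ell}$. This reverses $b,e,f$, preserves $B_\pm\ge0$, and maps $H(\mathcal U)$ to $-H(-\mathcal U)$. The original state is therefore the highest one. This completes the proof of Theorem 2.

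## VI. Second-order momentum correlations for 3 bosons in 3 wells

Label the wells $1,2,3$. For a state with a definite value of $X=\sum_jjn_j$, one has $g_1=1$ and

$$g_2=1+\tfrac13\langle K_1\rangle\cos(k_1-k_2)+\tfrac13\langle K_2\rangle\cos2(k_1-k_2),$$

where

$$K_1=n_1n_2+n_2n_3+(b_2^{\dagger2}b_1b_3+\text{H.c.}),\qquad K_2=n_1n_3.$$

The two orthogonal states

$$|111\rangle\qquad\text{and}\qquad\big(|201\rangle+e^{i\pi/3}|120\rangle\big)/\sqrt2$$

both have $\langle K_1\rangle=2$ and $\langle K_2\rangle=1$. The first two orders thus cannot distinguish the Mott state from a state that always contains a doubly occupied well.

An ambiguity persists at finite repulsion. Suppose the Mott value of $g_2$ lay on the relative boundary of the convex set of attainable $g_2$. There would then be a second-order TOF observable $A\ge0$, $A\ne0$, with $A|111\rangle=0$. Averaging $e^{i\theta X}Ae^{-i\theta X}$ over $\theta$ preserves these properties and gives $\alpha_0+\alpha_1K_1+\alpha_2K_2$. Since $K_1|111\rangle$ contains $|030\rangle$, we need $\alpha_1=0$. What remains is a multiple of the indefinite operator $n_1n_3-1$, a contradiction.

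The Mott data therefore lie in the relative interior, which is the image of the full-rank states. By continuity, so do the ground-state data for all sufficiently large $\mathcal U$. In that regime, the third order is necessary and, by Theorem 2(c), sufficient.

## VII. Summary

A single TOF setting determines the repulsive Bose-Hubbard ground state among all density matrices, for any atom number and any rectangular array, outside a finite set of couplings. The information missing from the linear data is supplied by the positivity of $\rho$ at the dark fringes. For three wells the question is settled for every pure state by the signature of one quadratic form. The characterization proposed in Ref. [4] holds for the eight intermediate 3b-3w eigenstates at every interaction, but fails for the strongly attractive ground state.

Two limitations remain. We have not shown that $\mathcal E$ is empty for general arrays. We also give no bound on the size dependence of $\gamma$ in Eq. (4), so no claim is made about the number of images needed for large systems.

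## Appendix A: Indecomposability at weak interaction

At $\mathcal U=0$, Eq. (5) gives a product of distinct linear factors,

$$P_0\propto\prod_{\ell,\mu}\prod_{\theta\in\Theta_\mu}(z_{\ell\mu}-e^{i\theta}).$$

Suppose that $P_{\mathcal U}=F_{\mathcal U}G_{\mathcal U}$, with nonconstant symmetric factors, along a sequence of nonzero $\mathcal U\to0$. After rescaling and passing to a subsequence, the factors have fixed degrees and converge to $F$ and $G$ with $FG=P_0$. No degree drops in the limit, since $P_0$ has full degree. By symmetry, $F$ contains the linear factors labeled by a set $S$ of pairs $(\mu,\theta)$, the same for every atom. The set $S$ and its complement are both nonempty.

*A first-order constraint.* Rescale so that $\delta F=F_{\mathcal U}-F$ is orthogonal to $F$, and put $\delta G=G_{\mathcal U}-G$. Then

$$P_{\mathcal U}-P_0=G\,\delta F+F\,\delta G+\delta F\,\delta G.$$

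The linear part is injective. Indeed, if it vanishes, coprimality and the degree bounds give $\delta F\propto F$, so $\delta F=\delta G=0$. It follows that $\delta F$ and $\delta G$ are $O(\mathcal U)$. At a common zero of $F$ and $G$ we thus have $P_{\mathcal U}=O(\mathcal U^2)$, so $\partial_{\mathcal U}\Phi|_{0}$ vanishes there.

Let $h$ be the one-particle Hamiltonian minus its lowest eigenvalue. For $v,v'$ orthogonal to $\varphi$, define the symmetric bilinear form

$$\mathcal B(v,v')=\int_0^\infty dt\sum_x\varphi(x)^2\,(e^{-th}v)(x)\,(e^{-th}v')(x).\tag{A1}$$

Note that $\mathcal B(v,\bar v)>0$ for $v\neq0$.

Write $v_k(x)=e^{ik\cdot x}$, and let $v_{k_1}$ and $v_{k_2}$ be orthogonal to $\varphi$. First-order perturbation theory gives

$$\partial_{\mathcal U}\Phi(k_1,k_2,0,\dots,0)\big|_{0}=-\mathcal B(v_{k_1},v_{k_2})\Big[\sum_x\varphi(x)\Big]^{N-2}.$$

Only the interaction between atoms 1 and 2 contributes, because every other pair leaves one of them in $\varphi$. We conclude that

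$$\mathcal B(v_{k_1},v_{k_2})=0\tag{A2}$$

whenever $k_{1\mu}=\theta$ and $k_{2\nu}=\theta'$, with $(\mu,\theta)$ in $S$ and $(\nu,\theta')$ in its complement. We show that this is impossible.

*Dimension $D\ge2$.* The two labels can be chosen with $\mu\ne\nu$. Take $k_{1\mu}=\theta$, $k_{1\nu}=-\theta'$, and $k_2=-k_1$. Then Eq. (A2) contradicts $\mathcal B(v,\bar v)>0$.

*Chains.* The same positivity shows that $S=-S$ modulo $2\pi$. Label the wells $j=1,\dots,M$. The eigenvectors of $h$ are $u_m(j)=\sqrt{2/L}\,\sin(\theta_mj)$, with eigenvalues $\omega_m=2\cos\theta_1-2\cos\theta_m$. They satisfy

$$L\varphi^2u_m=u_m-\tfrac12(u_{m-2}+u_{m+2}),\qquad u_0=0,\quad u_{M+2}=-u_M.\tag{A3}$$

For odd $m$ with $3\le m\le M-2$, this gives

$$\mathcal B(u_m,u_{m+2})=-\frac1{2L(\omega_m+\omega_{m+2})}\ne0.$$

Since $u_m$ is a combination of $v_{\pm\theta_m}$, Eq. (A2) places $\pm\theta_m$ and $\pm\theta_{m+2}$ on the same side of the partition. So all of $\Theta\setminus\{\pi\}$ lies on one side. This is already a contradiction if $M$ is odd, when $\pi\notin\Theta$, or if $M=2$, when $\Theta=\{\pi\}$.

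*Even chains with $M\ge4$.* It remains to exclude the partition that isolates $\pi$. Put $s(j)=(-1)^{j+1}$ and

$$\chi=\int_0^\infty e^{-th}\varphi^2e^{-th}s\,dt.$$

By Eq. (A2), the Fourier transform of $\chi$ vanishes on $\Theta\setminus\{\pi\}$. It also vanishes at zero, because $s$ and $\chi$ are odd under reflection. These $M-1$ zeros fix $\chi$ up to a factor.

The vector $\chi'(j)=\cos(\theta_1j)+s(j)$ has the same zeros, again by geometric summation and oddness. It vanishes at $j=0$ and $j=L$, so $h\chi'=(2+2\cos\theta_1)s$. Hence $h\chi$ must be a multiple of $s$.

The components of $s$ along $u_m$, for even $m$, are proportional to $t_m=\tan(\theta_m/2)$. Equation (A3) gives

$$L\frac{(h\chi)_2}{s_2}=\frac12-\frac{\omega_2\,t_4}{2(\omega_2+\omega_4)\,t_2}<\frac12,$$

$$L\frac{(h\chi)_M}{s_M}=\frac34-\frac{\omega_M\,t_{M-2}}{2(\omega_M+\omega_{M-2})\,t_M}>\frac7{12}.$$

The last step uses $t_{M-2}/t_M=\tan(\pi/2L)/\tan(3\pi/2L)<1/3$. The two ratios differ, so $h\chi$ is not a multiple of $s$. This final contradiction proves that $P_{\mathcal U}$ is indecomposable for all small $\mathcal U\ne0$.

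## Appendix B: The strongly attractive triple well

Let $N\ge3$ and $\epsilon=-1/\mathcal U\to0^+$.

*The leading amplitudes.* In Eq. (10), put $\kappa=\epsilon Y$ and $\psi_{ij}=\epsilon^{i+j}w_{ij}$ with $w_{00}=1$. For the two edge configurations, put instead $\psi_{N0}=\epsilon^{N-2}w_{N0}$ and $\psi_{0N}=\epsilon^{N-2}w_{0N}$. After dividing out the leading powers, the equations are polynomial in $\epsilon$. At $\epsilon=0$ they read

$$\Delta_{ij}w_{ij}=i\,w_{i-1,j}+j\,w_{i,j-1},\tag{B1}$$

except at $(0,0)$, $(N-1,0)$, $(N,0)$ and their mirror images. There they become

$$Y=N(w_{10}+w_{01}),\qquad (N-1)(w_{N-1,0}-w_{N-2,0})=w_{N0},\qquad Yw_{N0}=Nw_{N-1,0}.$$

The solution is positive, with $Y=2N/(N-1)$, $w_{N-1,0}=2w_{N-2,0}$, and $w_{N0}=(N-1)w_{N-2,0}$.

The Jacobian is block triangular. Its diagonal blocks are the nonzero numbers $\Delta_{ij}$, the number 1 for $Y$, and two $2\times2$ blocks of determinant $(N-1)Y-N=N$. The implicit function theorem continues the solution to small $\epsilon$. Being positive, it is the ground state.

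*The limiting form.* Let $m_{ij}$ be the sum of $e^{i\mathbf k\cdot\mathbf x}$ over the configurations of type $(i,j)$, so that $\Phi=\sum\psi_{ij}m_{ij}$. For $i+j\le N$, counting the overlaps of two subsets of atoms gives

$$\xi_i\bar\xi_j=\sum_{r=0}^{\min(i,j)}\binom{N-i-j+2r}{r}m_{i-r,j-r}.$$

Inverting this triangular relation,

$$q=\sum_{i+j\le N}\big[\psi_{ij}+O(\epsilon^{i+j+2})\big]\xi_i\bar\xi_j.$$

Let $n=\lfloor N/2\rfloor$, and introduce coordinates on $V$ by $\xi_i=\epsilon^{-i}\eta_i$ for $i\le n$. For $i>n$ we have $\xi_i=\bar\xi_{N-i}$. A term with $n<i<N$ is then $O(\epsilon^{2i-N})$, and the term $(N,0)$ is $O(\epsilon^{N-2})$. The same holds with $i$ and $j$ exchanged. Therefore

$$q\longrightarrow\sum_{i,j=0}^nw_{ij}\,\eta_i\bar\eta_j,\tag{B2}$$

where the real symmetric matrix $w=(w_{ij})_{i,j\le n}$ obeys Eq. (B1).

*Positivity.* The following argument is of the reflection-positivity type used by Lieb [14]. Equation (B1) says that $\mathcal L(w)=0$, where

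$$\mathcal L(w)=Aw+wA^{T}+\Gamma w\Gamma.$$

Here $\Gamma=\mathrm{diag}(0,1,\dots,n)$, and the only entries of $A$ are $A_{ii}=-i(N-i)$ and $A_{i,i-1}=i$.

The map $\mathcal L$ is triangular with eigenvalues $-\Delta_{ij}$. All are negative except the simple eigenvalue $\Delta_{00}=0$, and $e^{t\mathcal L}$ conserves the $00$ entry. Hence $w=\lim_{t\to\infty}e^{t\mathcal L}(I)$.

The flows $w\mapsto e^{tA}we^{tA^T}$ and $w\mapsto\sum_mt^m\Gamma^mw\Gamma^m/m!$ both preserve positive semidefiniteness. By the Trotter formula, so does $e^{t\mathcal L}$, and thus $w\ge0$.

If $wv=0$ for a real vector $v$, then $0=v^T\mathcal L(w)v=(\Gamma v)^Tw(\Gamma v)$, so $w\Gamma v=0$. The kernel of $w$ is therefore invariant under $\Gamma$. Since $\Gamma$ has distinct eigenvalues, the kernel is spanned by coordinate vectors. But every $w_{ii}$ is positive, so the kernel is zero.

The limit (B2) is thus positive definite, and so is $q$ for all sufficiently small $\epsilon$.
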